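\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\MPInf}{\mathsf{InfMP}}
\newcommand{\MPSup}{\mathsf{SupMP}}
\newcommand{\Disc}{\mathsf{Disc}^{\lambda}}
\newcommand{\val}{\mathrm{val}}

\title{A Short Proof that Weighted Games Have Secure Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bruy\`ere, Meunier and Raskin proved that two-player weighted games have
finite-memory secure equilibria when payoffs are measured by inf, sup, lim inf,
lim sup, mean-payoff or discounted sum. We give a short proof of this theorem. A
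single construction serves for all the measures, and the only results it quotes
are the positional determinacy of ordinary mean-payoff, discounted and parity
games. On a graph $(V,E)$, the equilibrium uses at most $|V|+1$ memory states,
whereas the earlier bound for inf and sup was $|V|\cdot|E|^2+3$. We also recover
their complexity bounds for constructing an equilibrium and for the constrained
existence problem.
\end{abstract}

\section{Introduction}

Games played on finite graphs are a standard model for the synthesis of reactive
systems. One player stands for the system and the other for its environment. When
the environment has a goal of its own, the game is not zero-sum, and winning
strategies give way to equilibria. For this setting, Chatterjee, Henzinger and
Jurdzi\'nski~\cite{CHJ06} proposed \emph{secure equilibria}: each player wants to
raise his own payoff and, among equally good options, to lower the payoff of the
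other player.

Bruy\`ere, Meunier and Raskin~\cite{BMR14} carried this notion over to graphs with
a pair of weights on each edge. Their main theorem states that, for seven classical
payoff measures, a secure equilibrium with small memory always exists. The proof
goes through zero-sum games with lexicographic objectives. For mean-payoff, lim inf
and lim sup, the one-player games are analysed by cycle decompositions, once for
each player, and the result is lifted to two players by a theorem of Gimbert and
Zielonka~\cite{GZ05}. Discounted sums are handled by two nested discounted games.
For inf and sup, uniform optimal strategies need not exist, so the game is replaced
by a larger one that records the extreme weights seen so far.

\paragraph{Contributions.}
We give a shorter proof of a slightly stronger theorem. It has two steps.
(1)~We build the equilibrium from win/lose games, in which a player tries to beat a
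given payoff vector. The players repeatedly aim at the best vector that they can
beat, until a vertex is repeated. The resulting lasso is the outcome of a secure
equilibrium. This step treats the seven measures together, and gives memory $|V|+1$
for all of them. (2)~We observe that the win/lose games are one-dimensional games in
disguise. For mean-payoff and discounted sum, one inequality reduces them to a game
with a single weight. For the other measures they are parity or weak parity games
with four priorities. The one-player analyses, the lifting theorem, the nested games
and the enlarged graph all disappear from the existence proof. We then derive the two
algorithmic theorems that accompany the existence theorem in~\cite{BMR14}. No result
of~\cite{BMR14} is used.

\paragraph{Related work.}
Enforcing a play by a threat of punishment is a classical device. In graph games it
is used in~\cite{BDS13,BMR14}, and Lemma~\ref{lem:punish} is a version of it. Le Roux
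and Pauly~\cite{LP18} build finite-memory Nash equilibria from threshold games played
after a history, by letting each player pursue his best guarantee. Our first step
starts from this idea, but their general memory bounds are much larger than $|V|+1$.
Stopping at the first cycle goes back to Ehrenfeucht and Mycielski~\cite{EM79}, and
Lemma~\ref{lem:cycle} is close to the mixing conditions of Gimbert and
Zielonka~\cite{GZ04,GZ05}. Merging two weights into one by a large multiplier is done
in~\cite{BCHJ09} and in~\cite{BMR14}, to obtain algorithms once determinacy has been
proved by other means. Here it proves determinacy, with a pigeonhole argument in the
style of Blackwell~\cite{Bla62}. Our priorities repackage the Rabin conditions and the
successive reachability games of~\cite{BMR14}. De Pril et al.~\cite{DFKSV14} obtain
secure equilibria for any number of players, by a transformation of the payoffs when
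these have finite range, and by elimination of actions when they are continuous.
Their theorems do not cover mean-payoff and do not bound the memory.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} gives the definitions and states the theorems.
Sections~\ref{sec:equi} and~\ref{sec:det} carry out the two steps above, and together
form the whole proof of the main theorem. Section~\ref{sec:algo} deals with
algorithms, and Section~\ref{sec:concl} concludes.

\section{Weighted Games and Studied Problems}\label{sec:prelim}

\subsection{Weighted Games}

An \emph{arena} is a finite directed graph $(V,E)$ in which every vertex has an
outgoing edge, together with a partition $V=V_1\cup V_2$. Player $i$ chooses the next
vertex at the vertices of $V_i$. Throughout the paper, $i$ is one of the players and
$j=3-i$ is the other.

A \emph{play} is an infinite path, and a \emph{history} is a finite path $h$, whose
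number of edges is written $|h|$. We write $h\pi$ for $h$ followed by a path $\pi$
that starts where $h$ ends. A \emph{cycle} is a history with at least one edge that
ends where it starts. If $g$ is a history and $d$ is a cycle, the play $gd^\omega$ is
a \emph{lasso}. It is \emph{simple} if the vertices of $gd$, except the last one, are
distinct.

A \emph{strategy} of player $i$ chooses a successor after each history ending in
$V_i$. It is \emph{positional} if the choice depends only on the last vertex. A play
\emph{follows} a positional strategy $\sigma$ \emph{after} $h$ if it has the form
$h\pi$, where all the moves of that player in $\pi$ are those of $\sigma$. When $h$
has no edge, we just say that the play follows $\sigma$. A strategy has \emph{memory}
$N$ if it is computed by a Mealy machine with $N$ states. Such a machine reads the
vertices of the play one by one. Its current state and the vertex being read determine
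its next state and, if the vertex belongs to its player, the move.

A \emph{weighted game} $\G$ is an arena with two weight functions
$r_1,r_2:E\to\IQ$ and one of the seven measures below. For $w:E\to\IQ$ and a play
$\pi$ with edges $e_0,e_1,\dots$, put
\[
A_n(w,\pi)=\frac1n\sum_{k<n}w(e_k)
\qquad\text{or}\qquad
A_n(w,\pi)=(1-\lambda)\sum_{k<n}\lambda^k w(e_k),
\]
the first for the mean-payoff measures and the second for a discount factor
$0<\lambda<1$.

\begin{definition}
The \emph{payoff} of $\pi$ is $P(\pi)=(P_1(\pi),P_2(\pi))$, where $P_i(\pi)$ is
\begin{itemize}
\item the infimum, supremum, lower limit or upper limit of the sequence $r_i(e_n)$,
for the \emph{extremal} measures $\Inf$, $\Sup$, $\LimInf$, $\LimSup$ respectively;
\item the lower limit, upper limit or limit of the sequence $A_n(r_i,\pi)$, for the
\emph{averaging} measures $\MPInf$, $\MPSup$, $\Disc$ respectively.
\end{itemize}
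\end{definition}

\subsection{Equilibria}

Player $i$ ranks payoff vectors by the total order
\[
z\lle_i x \quad\iff\quad z_i<x_i \ \text{ or }\ (z_i=x_i \text{ and } z_j\ge x_j).
\]
We write $z\succ_i x$ when $z\lle_i x$ fails. Given an initial vertex $v_0$, a
strategy for each player determines a play from $v_0$, called the \emph{outcome}.

\begin{definition}
A pair of strategies with outcome $\rho$ is a \emph{secure equilibrium} of $(\G,v_0)$
if, whenever one player $i$ changes his strategy and the other does not, the new
outcome $\rho'$ satisfies $P(\rho')\lle_i P(\rho)$.
\end{definition}

\subsection{Main Theorems}

The main theorem is the following. It implies Theorem~1 of~\cite{BMR14}, where the
bound is $|V|\cdot|E|^2+3$ for $\Inf$ and $\Sup$, and $|V|+2$ for the other measures.

\begin{theorem}\label{thm:main}
For each of the seven measures, every game $(\G,v_0)$ has a secure equilibrium in
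which both strategies have memory at most $|V|+1$.
\end{theorem}

The next two statements are Theorems~2 and~3 of~\cite{BMR14}. For them, $\lambda$ is
rational and the weights are scaled to integers in $[-W,W]$. \emph{Pseudo-polynomial}
means polynomial in $|V|$, $W$ and the denominator of $\lambda$.

\begin{theorem}\label{thm:construct}
Such an equilibrium can be computed in polynomial time for the extremal measures, and
in pseudo-polynomial time for the averaging measures.
\end{theorem}

\begin{theorem}\label{thm:constrained}
Given $\mu,\nu\in(\IQ\cup\{\pm\infty\})^2$, deciding whether the outcome $\rho$ of some
secure equilibrium satisfies $\mu\le P(\rho)\le\nu$ componentwise is in $\mathsf{P}$ for
the extremal measures, and in $\mathsf{NP}\cap\mathsf{coNP}$ for $\MPInf$ and $\MPSup$.
\end{theorem}

\section{Threshold Games and Equilibria}\label{sec:equi}

\subsection{Threshold Games}

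Fix a player $i$ and a threshold $x\in\IR^2$. In the \emph{threshold game}, player $i$
wants a payoff $\succ_i x$ and player $j$ wants to prevent this.

\begin{definition}\label{def:pair}
A \emph{threshold pair} for $(i,x)$ consists of positional strategies $\sigma$ of
player $i$ and $\tau$ of player $j$ such that every history $h$ is
\begin{itemize}
\item \emph{$(i,x)$-high}: all plays that follow $\sigma$ after $h$ have payoff
$\succ_i x$; or
\item \emph{$(i,x)$-low}: all plays that follow $\tau$ after $h$ have payoff
$\lle_i x$.
\end{itemize}
\end{definition}

Exactly one play follows both $\sigma$ and $\tau$ after $h$. So the two cases exclude
each other, and the payoff of this play tells which one holds.

\begin{proposition}\label{prop:pairs}
For each of the seven measures, every $(i,x)$ has a threshold pair.
\end{proposition}

This is proved in Section~\ref{sec:det}. We fix a threshold pair
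$(\sigma_i^x,\tau_i^x)$ for each $(i,x)$.

\subsection{Existence of Secure Equilibria}

Call a play $\rho$ \emph{stable} if all its prefixes are $(i,P(\rho))$-low for both
players $i$.

\begin{lemma}\label{lem:punish}
A stable play $\rho$ from $v_0$ is the outcome of a secure equilibrium. If $\rho$ is a
simple lasso, then memory $|V|+1$ suffices.
\end{lemma}

\begin{proof}
Let $x=P(\rho)$. Each player $j$ moves along $\rho$ while the history is a prefix of
$\rho$, and plays $\tau_i^x$ otherwise. Suppose that player $i$ changes his strategy
and obtains $\rho'\ne\rho$. The longest common prefix $h$ of $\rho$ and $\rho'$ ends in
$V_i$, so $\rho'$ follows $\tau_i^x$ after $h$. As $h$ is $(i,x)$-low,
$P(\rho')\lle_i x$.

On a simple lasso, each vertex $v$ has a unique successor $s(v)$. The machine of
player $j$ stores the vertex that it expects to read next, initially $v_0$, or a symbol
$\bot$. If it reads the expected vertex $v$, it stores $s(v)$, and plays $s(v)$ if
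$v\in V_j$. On any other vertex, and always in state $\bot$, it stores $\bot$ and plays
according to $\tau_i^x$.
\qed\end{proof}

It remains to find a stable simple lasso. We need one more property of the measures:
if going once round a cycle makes a threshold beatable, then going round it forever
beats that threshold.

\begin{lemma}\label{lem:cycle}
Let $d$ be a cycle. If $g$ is $(i,x)$-low and $gd$ is $(i,x)$-high, then
$P(gd^\omega)\succ_i x$.
\end{lemma}

\begin{proof}
Let $\pi$ be the play from the last vertex of $g$ that follows both $\sigma_i^x$ and
$\tau_i^x$. Put $a=P(g\pi)$, $b=P(gd^\omega)$ and $c=P(gd\pi)$. The set
$H=\{z\mid z\lle_i x\}$ contains $a$ but not $c$. Now
\[
c=\lambda^{|d|}a+(1-\lambda^{|d|})\,b,\qquad c=\min(a,b),\qquad c=\max(a,b)
\]
for $\Disc$, $\Inf$ and $\Sup$ respectively, with $\min$ and $\max$ taken
componentwise. For the other four measures, which ignore prefixes, $c=a$.

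Suppose that $b\in H$. Then $c_i\le x_i$ in every case. If $c_i=x_i$, then for $\Disc$
and $\Inf$ we have $a_i=b_i=x_i$, hence $a_j,b_j\ge x_j$ and $c_j\ge x_j$. For $\Sup$,
one of $a,b$ has $i$-th coordinate $x_i$, hence $j$-th coordinate at least $x_j$, and
again $c_j\ge x_j$. So $c\in H$, a contradiction.
\qed\end{proof}

\begin{proposition}\label{prop:lasso}
There is a stable simple lasso starting in $v_0$.
\end{proposition}

\begin{proof}
Let $X\subseteq\IR^2$ be a finite set containing the payoffs of all simple lassos. We
grow a history from $v_0$ by the following rule.
\begin{quote}
If the current history $h$ ends in $v\in V_i$, take the $\lle_i$-greatest $y\in X$ such
that $h$ is $(i,y)$-high, or any $y\in X$ if there is none, and move to $\sigma_i^y(v)$.
\end{quote}
We stop as soon as a vertex is repeated. The history is then $gd$ with $d$ a cycle, and
$\rho=gd^\omega$ is a simple lasso. Let $h_k$ be its prefix with $k$ edges.

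Suppose that some $h_k$ is $(i,P(\rho))$-high. Let $y$ be the $\lle_i$-greatest element
of $X$ for which some $h_k$ is $(i,y)$-high. Since $P(\rho)\in X$, we have
$P(\rho)\lle_i y$. From now on, ``high'' means $(i,y)$-high. We make two observations.
\begin{enumerate}
\item[(a)] \emph{If $k<|gd|$ and $h_k$ is high, then the next move of $\rho$ is allowed
by $\sigma_i^y$, and $h_{k+1}$ is high.} Indeed, if player $i$ moves after $h_k$, the
rule selects $y$, by maximality. So a play that follows $\sigma_i^y$ after $h_{k+1}$
also follows it after $h_k$.
\item[(b)] \emph{If $k\ge|g|$ and $h_{k+|d|}$ is high, then $h_k$ is high.} Indeed,
$h_{k+|d|}=h_kd'$ for a cycle $d'$ with $\rho=h_k(d')^\omega$. If $h_k$ were low,
Lemma~\ref{lem:cycle} would give $P(\rho)\succ_i y$.
\end{enumerate}
By (b), some $h_k$ with $k<|gd|$ is high. By (a), $gd$ is high, and so by (b), $g$ is
high. By (a) again, all the moves of $d$ are allowed by $\sigma_i^y$. Thus $\rho$ follows
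$\sigma_i^y$ after the high history $g$. This gives $P(\rho)\succ_i y$, a contradiction.
\qed\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:punish} and
Proposition~\ref{prop:lasso}.

\section{Determinacy of Threshold Games}\label{sec:det}

We now prove Proposition~\ref{prop:pairs}.

\subsection{Useful Background}

We quote two classical theorems about one-dimensional games. They hold in every arena,
for either choice of the player $i$.

\begin{theorem}[\cite{Sha53,EM79,ZP96}]\label{thm:scalar}
Let $w:E\to\IQ$, and let $A_n$ be the mean or the discounted sum. There are positional
strategies $\sigma$ of player $i$ and $\tau$ of player $j$, and a function
$\val:V\to\IR$, such that
\[
\limsup_n A_n(w,\pi')\le\val(v)\le\liminf_n A_n(w,\pi)
\]
for every vertex $v$, every play $\pi$ from $v$ that follows $\sigma$, and every play
$\pi'$ from $v$ that follows $\tau$.
\end{theorem}

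\begin{theorem}[\cite{EJ91,Zie98}]\label{thm:parity}
Let $c:E\to\IN$ assign priorities to the edges. Call a play even or odd according to
the greatest priority that it sees infinitely often. There are positional strategies
$\sigma$ of player $i$ and $\tau$ of player $j$ such that, from each vertex, all plays
following $\sigma$ are even or all plays following $\tau$ are odd. For a bounded number
of priorities, they can be computed in polynomial time.
\end{theorem}

(Priorities are usually put on vertices; subdividing the edges gives the form above.)
We also use the analogue for \emph{weak} parity games, in which every edge of the play
counts. It is classical too, see~\cite{Cha06}, but we include the proof because we need
to account for a priority $b$ seen in the past. Let $c(\pi)$ be the greatest priority
on $\pi$.

\begin{lemma}\label{lem:weak}
There are positional strategies $\sigma$ of player $i$ and $\tau$ of player $j$,
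computable in polynomial time, such that for all $v\in V$ and $b\in\IN$, the number
$\max(b,c(\pi))$ is even for all plays $\pi$ from $v$ following $\sigma$, or odd for all
plays $\pi$ from $v$ following $\tau$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the empty arena being trivial. By symmetry, assume that the
greatest priority $t$ is even. Let $U$ be the set of vertices from which player $i$ can
force the play to take an edge of priority $t$. He can do so with one positional
strategy, by always reducing the number of moves that he needs. Call an edge from
$V\setminus U$ an \emph{exit} if it has priority $t$ or ends in $U$. Outside $U$, the
vertices of player $i$ have no exit, and each vertex of player $j$ has an edge that is
not an exit. Deleting $U$ and the exits therefore leaves a smaller arena. Take the
strategies given by induction, and extend them to $U$ by the forcing strategy for
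$\sigma$ and arbitrarily for $\tau$.

If $b\ge t$, then $\max(b,c(\pi))=b$ for all plays. So let $b<t$. A play following
$\sigma$ that starts in $U$ or takes an exit has $\max(b,c(\pi))=t$, which is even. A
play following $\tau$ from outside $U$ takes no exit. Hence $\sigma$ succeeds from $U$,
and elsewhere the strategy that succeeds in the smaller arena still succeeds.
\qed\end{proof}

\subsection{Averaging Measures}

Let $\sigma$ and $\tau$ be positional strategies of players $i$ and $j$. Call
$(\sigma,\tau)$ \emph{optimal} for $i$ if $P(\pi')\lle_i P(\pi)$ whenever $\pi$ follows
$\sigma$, $\pi'$ follows $\tau$, and both start in the same vertex.

\begin{lemma}\label{lem:optimal}
For $\MPInf$, $\MPSup$ and $\Disc$, each player has an optimal pair.
\end{lemma}

\begin{proof}
For $m\in\IN$, put $w_m=m\,r_i-r_j$ and $L_m(z)=m\,z_i-z_j$. If $(s_n)$ and $(t_n)$ are
bounded sequences, then $\liminf s_n-\liminf t_n$ and $\limsup s_n-\limsup t_n$ both lie
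between $\liminf(s_n-t_n)$ and $\limsup(s_n-t_n)$. Taking $s_n=m\,A_n(r_i,\pi)$ and
$t_n=A_n(r_j,\pi)$, we get, for every play $\pi$,
\[
\liminf_n A_n(w_m,\pi)\;\le\;L_m(P(\pi))\;\le\;\limsup_n A_n(w_m,\pi).
\]
So the pair $(\sigma,\tau)$ given by Theorem~\ref{thm:scalar} for $w_m$ satisfies
\begin{equation}\label{eq:L}
L_m(P(\pi'))\le L_m(P(\pi))
\end{equation}
for all plays $\pi$ following $\sigma$ and $\pi'$ following $\tau$ from a common vertex.
There are finitely many positional pairs, so one of them has this property for
infinitely many $m$. For this pair, letting $m\to\infty$ in~\eqref{eq:L} gives
$P_i(\pi')\le P_i(\pi)$. If equality holds, then~\eqref{eq:L} gives
$P_j(\pi')\ge P_j(\pi)$.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:pairs} for the averaging measures]
An optimal pair $(\sigma,\tau)$ is a threshold pair for every $x$. Indeed,
$P(h\pi)=a+t\,P(\pi)$, where $a\in\IR^2$ and $t>0$ depend only on $h$, and such a map
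preserves $\lle_i$. Let $z$ be the payoff of the play that follows both strategies after
$h$. Plays following $\tau$ after $h$ have payoff $\lle_i z$, and plays following
$\sigma$ after $h$ have payoff $\succcurlyeq_i z$. So $h$ is low if $z\lle_i x$, and high
otherwise.
\qed\end{proof}

\subsection{Extremal Measures}

\begin{proof}[of Proposition~\ref{prop:pairs} for the extremal measures]
Give each edge $e$ the priority of the first line that applies to it:
\[
\begin{array}{cl@{\qquad\qquad}cl}
\multicolumn{2}{l}{\Inf,\ \LimInf} & \multicolumn{2}{l}{\Sup,\ \LimSup}\\ \hline
3 & \text{ if } r_i(e)<x_i & 4 & \text{ if } r_i(e)>x_i\\
2 & \text{ if } r_j(e)<x_j & 3 & \text{ if } r_j(e)\ge x_j\\
1 & \text{ if } r_i(e)=x_i & 2 & \text{ if } r_i(e)=x_i\\
0 & \text{ otherwise}      & 1 & \text{ otherwise}
\end{array}
\]
Consider a play with payoff $z$. Let $S$ be the set of edges that it takes (for $\Inf$,
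$\Sup$) or takes infinitely often (for $\LimInf$, $\LimSup$). In the left column, $z$ is
the componentwise minimum of the weights on $S$. The greatest priority on $S$ is then
even iff $z_i\ge x_i$ and ($z_j<x_j$ or $z_i>x_i$). In the right column, $z$ is the
componentwise maximum. The greatest priority is then even iff $z_i>x_i$ or ($z_j<x_j$ and
$z_i=x_i$). Both conditions say that $z\succ_i x$.

For $\LimInf$ and $\LimSup$, Theorem~\ref{thm:parity} therefore gives a threshold pair.
For $\Inf$ and $\Sup$, Lemma~\ref{lem:weak} gives one: for a history $h$, let $v$ be its
last vertex and $b$ its greatest priority, with $b=0$ if $h$ has no edge.
\qed\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Construction and Constrained Existence}\label{sec:algo}

\subsection{Construction of Secure Equilibria}

\begin{proof}[of Theorem~\ref{thm:construct}]
For an extremal measure, take $X=r_1(E)\times r_2(E)$ in Proposition~\ref{prop:lasso}. We
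need at most $2|E|^2$ threshold pairs, each computable in polynomial time. To test whether
a history is high, we evaluate the lasso that follows both strategies after it. So the
whole construction is polynomial.

For an averaging measure, one optimal pair for each player serves for all thresholds. The
rule of Proposition~\ref{prop:lasso} then does not depend on $y$, and it is enough to
compute optimal pairs. The coordinates of the payoff of a simple lasso $gd^\omega$ lie in
$[-W,W]$. They are fractions with denominator $|d|$ for mean-payoff, and
$q^{|g|}(q^{|d|}-p^{|d|})$ for $\lambda=p/q$. This denominator is at most $D=|V|$ in the
first case and $D=q^{|V|}$ in the second. Distinct coordinates thus differ by at least
$D^{-2}$. With $m=2WD^2+1$, it follows that
\begin{equation}\label{eq:gap}
L_m(z')\le L_m(z)\ \Longrightarrow\ z'\lle_i z
\qquad\text{for payoffs $z,z'$ of simple lassos.}
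\end{equation}
We claim that any pair $(\sigma,\tau)$ as in Theorem~\ref{thm:scalar} for $w_m$ is optimal.
Let $\pi^*$ be the simple lasso from a vertex $v$ that follows both strategies. Apply
Lemma~\ref{lem:optimal} to the arena in which player $j$ keeps only the edges chosen by
$\tau$. It shows that, among the plays from $v$ following $\tau$, some simple lasso $\pi'$
has the $\lle_i$-greatest payoff. By~\eqref{eq:L} and~\eqref{eq:gap},
$P(\pi')\lle_i P(\pi^*)$. Symmetrically, every play from $v$ following $\sigma$ has payoff
$\succcurlyeq_i P(\pi^*)$. This proves the claim.

For mean-payoff, the strategies of Theorem~\ref{thm:scalar} can be computed in time
polynomial in $|V|$ and the largest absolute weight~\cite{ZP96}, and $m$ is polynomial in
$|V|$ and $W$. For discounted sums, they can be computed in time polynomial in the binary
size of the game and in $1/(1-\lambda)$~\cite{HMZ13}, and $m$ has polynomially many bits.
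\qed\end{proof}

\subsection{Constrained Existence of Secure Equilibria}

Here we follow the plan of~\cite{BMR14}, itself based on~\cite{UW11}, and reduce the problem
to a search for a path. The outcomes of secure equilibria are exactly the stable plays from
$v_0$. One direction is Lemma~\ref{lem:punish}. For the other, if an outcome with payoff $x$
has an $(i,x)$-high prefix, then player $i$ gains by switching to $\sigma_i^x$ after that
prefix.

\begin{proof}[of Theorem~\ref{thm:constrained}]
\emph{Extremal measures.} For $\Inf$ (resp.\ $\Sup$), first extend each vertex with the
componentwise minimum (resp.\ maximum) of the weights seen so far, and give each edge the
pair stored in its target. The new graph has polynomial size, and the payoff becomes
$\LimInf$ (resp.\ $\LimSup$). In all four cases, whether a history is $(i,x)$-high now
depends only on its last vertex, and can be tested in polynomial time. For each $x$ in the
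set $X$ above with $\mu\le x\le\nu$, delete the vertices that are $(1,x)$-high or
$(2,x)$-high. We must decide whether the remaining graph has a play from the initial vertex
with payoff exactly $x$. For $\LimInf$, consider the subgraph formed by the edges with
$r_1\ge x_1$ and $r_2\ge x_2$. The play exists iff one of its strongly connected components
is reachable in the remaining graph and contains an edge with $r_1=x_1$ and an edge with
$r_2=x_2$. For $\LimSup$, reverse the two inequalities.

\emph{Mean-payoff.} For each player $i$, guess a positional pair and check that it is as in
Theorem~\ref{thm:scalar} for $w_m$, with $m$ as above. The check compares, for each vertex,
the least cycle mean reachable under $\sigma$ with the greatest one reachable under $\tau$,
and takes polynomial time~\cite{Kar78}. Such pairs exist and are optimal. We show that the
answer can be computed from them in polynomial time, so that they certify both positive and
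negative answers.

Let $z^i(v)$ be the payoff of the play from $v$ that follows both strategies of the pair
guessed for $i$. A play with payoff $x$ is stable iff $z^i(v)\lle_i x$ for both $i$ and all
its vertices $v$. We try all choices $u_1,u_2\in V$ for the visited vertices that maximise
$z^1$ and $z^2$. For each choice, keep the vertices $v$ with $z^i(v)\lle_i z^i(u_i)$ for both
$i$. We then look for a play from $v_0$ whose payoff $x$ satisfies $\mu\le x\le\nu$ and
$z^i(u_i)\lle_i x$ for both $i$. This condition on $x$ is a disjunction of four systems of
linear inequalities, some of them strict.

A play eventually stays in a strongly connected component $C$ reachable from $v_0$. Let $K$
be the convex hull of the mean weight vectors of the simple cycles of $C$.
By~\cite{CDEHR10}, the $\MPInf$ payoffs of the plays in $C$ are exactly the componentwise
minima of two points of $K$. These are the vectors $(a_1,b_2)$ with $a,b\in K$, $a_1\le b_1$
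and $b_2\le a_2$. For $\MPSup$, negating the weights shows that the two inequalities are
reversed. Finally, $K$ is the set of vectors $\sum_e f(e)\,(r_1(e),r_2(e))$, where $f$ ranges
over the nonnegative circulations on $C$ with $\sum_e f(e)=1$. So we have polynomially many
linear systems of polynomial size. Each is decided by linear programming, maximising a common
slack in the strict inequalities.
\qed\end{proof}

\section{Conclusion}\label{sec:concl}

The existence of secure equilibria with memory $|V|+1$ rests on two properties of a measure:
the positional determinacy of its threshold games after every history, and the cycle property
of Lemma~\ref{lem:cycle}. Since the strategies may depend on the threshold, the lack of uniform
optimal strategies for $\Inf$ and $\Sup$ is no obstacle. We have not reproved the further
results of~\cite{BMR14} on the values and the hardness of lexicographic games, which the three
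theorems do not need. Nor have we addressed constrained existence for $\Disc$, which is left
open there.

\begin{thebibliography}{99}

\bibitem{Bla62} D.~Blackwell. Discrete dynamic programming.
\emph{Ann. Math. Statist.}, 33:719--726, 1962.

\bibitem{BCHJ09} R.~Bloem, K.~Chatterjee, T.~A. Henzinger, and B.~Jobstmann. Better quality in
synthesis through quantitative objectives. In \emph{CAV}, 2009. arXiv:0904.2638.

\bibitem{BDS13} T.~Brihaye, J.~De~Pril, and S.~Schewe. Multiplayer cost games with simple Nash
equilibria. In \emph{LFCS}, 2013.

\bibitem{BMR14} V.~Bruy\`ere, N.~Meunier, and J.-F. Raskin. Secure equilibria in weighted games.
In \emph{CSL-LICS}, 2014. Theorem numbers refer to arXiv:1402.3962.

\bibitem{Cha06} K.~Chatterjee. Linear time algorithm for weak parity games. Technical Report
UCB/EECS-2006-153, University of California, Berkeley, 2006.

\bibitem{CDEHR10} K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A. Henzinger, and P.~Rannou.
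Mean-payoff automaton expressions. In \emph{CONCUR}, 2010. arXiv:1006.1492, Sections~3 and~4.

\bibitem{CHJ06} K.~Chatterjee, T.~A. Henzinger, and M.~Jurdzi\'nski. Games with secure
equilibria. \emph{Theor. Comput. Sci.}, 365:67--82, 2006.

\bibitem{DFKSV14} J.~De~Pril, J.~Flesch, J.~Kuipers, G.~Schoenmakers, and K.~Vrieze. Existence of
secure equilibrium in multi-player games with perfect information. In \emph{MFCS}, 2014.
arXiv:1405.1615.

\bibitem{EM79} A.~Ehrenfeucht and J.~Mycielski. Positional strategies for mean payoff games.
\emph{Int. J. Game Theory}, 8:109--113, 1979.

\bibitem{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In
\emph{FOCS}, 1991.

\bibitem{GZ04} H.~Gimbert and W.~Zielonka. When can you play positionally? In \emph{MFCS}, 2004.

\bibitem{GZ05} H.~Gimbert and W.~Zielonka. Games where you can play optimally without any memory.
In \emph{CONCUR}, 2005.

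\bibitem{HMZ13} T.~D. Hansen, P.~B. Miltersen, and U.~Zwick. Strategy iteration is strongly
polynomial for 2-player turn-based stochastic games with a constant discount factor.
\emph{J. ACM}, 60(1), 2013. arXiv:1008.0530.

\bibitem{Kar78} R.~M. Karp. A characterization of the minimum cycle mean in a digraph.
\emph{Discrete Math.}, 23:309--311, 1978.

\bibitem{LP18} S.~Le~Roux and A.~Pauly. Extending finite-memory determinacy to multi-player games.
\emph{Inf. Comput.}, 261, 2018. arXiv:1602.08912.

\bibitem{Sha53} L.~S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA},
39:1095--1100, 1953.

\bibitem{UW11} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in limit-average
games. In \emph{CONCUR}, 2011. arXiv:1109.6220.

\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to
automata on infinite trees. \emph{Theor. Comput. Sci.}, 200:135--183, 1998.

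\bibitem{ZP96} U.~Zwick and M.~Paterson. The complexity of mean payoff games on graphs.
\emph{Theor. Comput. Sci.}, 158:343--359, 1996.

\end{thebibliography}
\end{document}
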